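# Epimorphisms, finite quotients and isomorphisms of Brunner's one-relator groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borschev and Moldavanskii classified the one-relator groups $G(l,m;k)$ up to isomorphism when $|l|>m$, and left the case $|l|=m$ open. We settle that case and prove two stronger classifications, valid for all parameters. We determine exactly when one of these groups maps onto another, and exactly when two of them have the same finite quotients.

## 1. Introduction

Brunner's groups [Br] are the one-relator groups

$$G=G(l,m;k)=\langle a,b,t\mid b^{-1}a^lb=a^m,\ t^{-1}a^kt=b\rangle ,$$

where one may assume $|l|\ge m>0$ and $k>0$. We write

$$d=\gcd(l,m),\qquad l=d\lambda,\qquad m=d\mu,\qquad q=l/m .$$

Primed symbols refer to a second group $G'=G(l',m';k')$. Inverting $t$ gives

$$G(m,m;k)\cong G(k,k;m).\tag{1}$$

### Known results

Baumslag [Ba] showed that all finite quotients of $G(2,1;1)$ are cyclic. The group $G$ is residually finite if and only if $|l|=m$ [Br, KaM].

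For $|l|>m$, Borschev and Moldavanskii [BM] proved that $G\cong G'$ if and only if $(l,m)=(l',m')$ and one of the following holds:

- $k=k'$;
- $m>1$, $d$ divides $k$ and $k'$, and $k/k'=\pm q^e$ for some integer $e$;
- $m=1$ and $k/k'$ is a unit of $\mathbb Z[1/l]$.

They also found all non-isomorphic pairs in which each group is a quotient of the other. They state that the isomorphism question for $|l|=m$ is open, and I know of no later solution.

In neighbouring classes, it is known when one Baumslag–Solitar group maps onto another (see [Le]). Finite quotients distinguish the soluble Baumslag–Solitar groups from one another [MS]. They also distinguish one-relator groups with centre among residually finite one-relator groups [BP]. The recent isomorphism algorithm in [KhM] concerns one-relator groups without Baumslag–Solitar subgroups, so it does not apply to pairs of Brunner's groups.

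### New results

**Theorem A.** *There is an epimorphism $G'\to G$ if and only if one of the following holds.*

**(A1)** *$d\mid d'$, and there are integers $s\ge1$, $r\neq0$ and $e$ such that*

- *$q'=q^s$ and $rk'=q^eks$;*
- *every prime factor of $r$ divides exactly one of $l$ and $m$;*
- *either $e=0$, or $d$ divides each of $k'$, $ks$ and $ke$.*

**(A2)** *$|l|=m$, $l'=m'$, $m\mid k'$, $k\mid m'$ and $q^{m'/k}=1$.*

For $|l|=m$, condition (A1) reduces to

$$m\mid m',\qquad k\mid k',\qquad q'=q^{k'/k}.\tag{2}$$

As an example with $|l|>m$, the group $G(8,2;k')$ maps onto $G(4,2;1)$ exactly when $k'\in\{2,8,32,128,\dots\}$.

For positive integers $n$ and $j$, put

$$u_n=\frac n{\gcd(n,d)},\qquad v_n=\frac n{\gcd(n,k)},\qquad c_j=|\lambda^j-\mu^j| .$$

Let $\mathcal A=\{n\ge 1: u_n\mid c_{v_n}\}$. Call $G$ *degenerate* if every member of $\mathcal A$ divides $k$.

**Theorem B.** *The groups $G$ and $G'$ have the same finite quotients if and only if one of the following holds.*

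**(B1)** *Both are degenerate and $|l-m|=|l'-m'|$.*

**(B2)** *$(l,m)=(l',m')$, and $\gcd(n,k)=\gcd(n,k')$ for all $n\in\mathcal A\cup\mathcal A'$.*

**(B3)** *$l=m=k'$ and $l'=m'=k$.*

Both criteria are decidable (Section 7). The first corollary settles the open case of [BM], and so completes the isomorphism classification of Brunner's groups.

**Corollary C.** *Let $|l|=m$, and let $G'$ be arbitrary. The following are equivalent:*

1. *$G\cong G'$;*
2. *each of $G,G'$ is a quotient of the other;*
3. *$G$ and $G'$ have the same finite quotients;*
4. *$(l,m,k)=(l',m',k')$, or $l=m=k'$ and $l'=m'=k$.*

**Corollary D.** *If $|l|>m$, there are infinitely many Brunner groups with the same finite quotients as $G$, none of which maps onto another.*

Thus a Brunner group is determined within the family by its finite quotients if and only if it is residually finite.

We use Britton's lemma and Bass–Serre theory [LS, Se]. For $|l|>m$, the description of generating pairs below builds on [Br, BM]. The subtrees $F(g)$ are a version of the cylinders of [GL], and Lemma 4 is a form of Stallings folding. Sections 2–4 prove Theorem A. Sections 5–6 prove Theorem B independently.

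## 2. Commensurators

The group $G$ is a torsion-free HNN extension of $H=\langle a,b\mid b^{-1}a^lb=a^m\rangle$. Let $\sigma:H\to\mathbb Z$ be the exponent sum of $b$. Let $S$ be the Bass–Serre tree of $H$ as an HNN extension of $\langle a\rangle$.

Write $g\approx h$ if $g^i=h^j\ne1$ for some $i,j$. An element $h$ *commensurates* $g$ if $h^{-1}gh\approx g$. Put $x=a^d$ and

$$E=\begin{cases}\langle b\rangle&\text{if }|l|>m,\\ \langle x\rangle\rtimes\langle b\rangle&\text{if }|l|=m.\end{cases}$$

In the second case $b^{-1}xb=x^q$ and $H=\langle a\rangle*_{\langle x\rangle}E$.

**Lemma 1.**

1. *If $h\in H$, $\sigma(h)=e$ and $h^{-1}a^ih=a^j$, then $i=q^ej$, and either $e=0$ or $d$ divides $i$ and $j$. Conversely, these conditions imply $b^{-e}a^ib^e=a^j$.*
2. *$H$ commensurates $a$. Every $h\in H$ with $h\approx a$ is conjugate in $H$ to a power of $a$.*
3. *The commensurator of $b$ in $H$ and the stabiliser of the axis of $b$ in $S$ both equal $E$.*
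4. *If $H=\langle g^{-1}a^rg,b\rangle$ with $g\in H$, then every prime factor of $r$ divides exactly one of $l,m$.*

*Proof.* (1) This is [BM, Proposition 1], and the proof works for all $l,m$. Write $h$ in reduced form. By Britton's lemma, its letters $b^{\pm1}$ must cancel successively from the middle of $h^{-1}a^ih$. Each cancellation replaces $a^{ln}$ by $a^{mn}$ or conversely. For the converse with $e>0$, we have $i=d\lambda^en$ and $j=d\mu^en$, and we apply the defining relation $e$ times. The case $e<0$ is symmetric.

(2) Both generators commensurate $a$. An element with an elliptic nonzero power is elliptic.

(3) The group $E$ centralises $b^2$, and any element commensurating $b$ preserves its axis. This axis is coherently oriented, so an element preserving it acts on it by a translation. After multiplication by a power of $b$, the element fixes the axis pointwise. It is then some $a^i$ with $b^{-e}a^ib^e\in\langle a\rangle$ for all $e$. By (1), $i=0$ if $|q|>1$, and $m\mid i$ if $|q|=1$.

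(4) The group $H/\langle\!\langle a^r\rangle\!\rangle$ is cyclic. If a prime $p\mid r$ divided both or neither of $l,m$, this group would map onto a semidirect product $\mathbb Z/p\rtimes\mathbb Z$. ∎

Let $T$ be the Bass–Serre tree of $G$ as an HNN extension of $H$, and let $o$ be the vertex fixed by $H$. The edge $\eta=[o,to]$ has stabiliser $\langle a^k\rangle$, and $t^{-1}\eta$ has stabiliser $\langle b\rangle$. The edges at $o$ form the two orbits $H\eta$ and $Ht^{-1}\eta$. The tree is not a line, and it has no proper nonempty invariant subtree.

For an elliptic $g\neq1$, put $F(g)=\bigcup_{n\ge1}\operatorname{Fix}(g^n)$. This is a subtree depending only on the $\approx$-class of $g$, and $F(h^{-1}gh)=h^{-1}F(g)$. An edge lies in $F(g)$ exactly when a generator of its stabiliser is $\approx g$.

Put $C=\langle H,tEt^{-1}\rangle$.

**Lemma 2.** *The commensurator of $a$ in $G$ is $C$. An element commensurating both $a$ and $b$ lies in $E$.*

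*Proof.* Since $tbt^{-1}=a^k$, the group $C$ commensurates $a$. The map $\sigma$ shows that no $H$-conjugate of $b$ is $\approx a$. So the edges of $F(a)$ at $o$ form the set $H\eta$.

By Lemma 1(3), the edges of $F(b)=t^{-1}F(a)$ at $o$ form the set $Et^{-1}\eta$. Hence the edges of $F(a)$ at $to$ form $tEt^{-1}\eta$. By connectedness, $F(a)=C\eta$. As $C$ contains the stabiliser of $\eta$, it is the whole stabiliser of $F(a)$. This proves the first claim.

Finally $F(a)\cap F(b)=\{o\}$. So an element commensurating $a$ and $b$ lies in $H$, and hence in $E$. ∎

If $|l|>m$, then $C=H$. If $|l|=m$, put $w=txt^{-1}$, so that $tEt^{-1}=\langle w\rangle\rtimes\langle a^k\rangle$. Then

$$C=\big(\langle w\rangle\rtimes\langle a^k\rangle\big)*_{\langle a^k\rangle}\langle a\rangle*_{\langle x\rangle}E.\tag{3}$$

Indeed, form the HNN extension of the right-hand side with $t^{-1}wt=x$ and $t^{-1}a^kt=b$. Eliminating $w$ gives the presentation of $G$.

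In both cases, therefore, $G$ is an HNN extension of $C$ with associated subgroups $tEt^{-1}$ and $E$.

## 3. Generating pairs

An epimorphism $G'\to G$ amounts to a generating pair $(\alpha,\tau)$ of $G$ satisfying

$$\beta^{-1}\alpha^{l'}\beta=\alpha^{m'},\qquad\text{where }\beta=\tau^{-1}\alpha^{k'}\tau.\tag{4}$$

**Lemma 3.** *After conjugating such a pair, we have $\beta\in E$ and one of the following:*

- **(I)** *$\alpha\approx a$ and $\beta\approx b$;*
- **(II)** *$|l|=m$, $\alpha\approx b$ and $\beta\approx a$.*

*Proof.* As $G$ is not cyclic, $\alpha\ne1$. Suppose $\alpha$ is hyperbolic on $T$. Then $\beta$ is hyperbolic and preserves the axis of $\alpha$, so the two axes coincide. Thus $\tau$, and hence $G$, preserves this line, which is impossible. So $\alpha$ and $\beta$ are elliptic.

We have $F(\beta)=\tau^{-1}F(\alpha)$. If $F(\alpha)=F(\beta)$, this subtree is $G$-invariant and so equals $T$. This gives $a\approx\alpha\approx b$, which is false. Hence $F(\alpha)\neq F(\beta)$, and in particular $\alpha\not\approx\beta$.

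By (4), $\beta$ preserves $F(\alpha)$, so it fixes a vertex of $F(\alpha)$. Conjugate so that this vertex is $o$. Then $\beta\in H$. The subtrees $F(\alpha)$ and $F(\beta)$ are distinct translates of each other and both contain $o$, so each contains an edge at $o$. Thus each of $\alpha,\beta$ is $\approx$-equivalent to $a$ or to an $H$-conjugate of $b$.

If $\alpha\approx a$, conjugate in $H$ to get $\beta\approx b$. Then $\beta$ commensurates $b$, so $\beta\in E$.

Otherwise, conjugate in $H$ to get $\alpha\approx b$. By (4), $\beta\in E$. Suppose $\beta\approx h^{-1}bh$ with $h\in H$. Then $\beta$ is hyperbolic on $S$, and its axis is that of both $b$ and $h^{-1}bh$. So $h\in E$ and $\beta\approx b\approx\alpha$, a contradiction. Hence $\beta\approx a$, which forces $E\ne\langle b\rangle$. ∎

**Lemma 4.** *Let $G=\langle\alpha,\tau\rangle$ with $\tau\in Ct$. Let $\mathcal B$ be a family of subgroups of $E$ with a least member. Suppose $B\mapsto P_B$ is an inclusion-preserving map from $\mathcal B$ to the subgroups of $C$ such that*

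$$\alpha\in P_B,\qquad P_B\cap E=B,\qquad B^*:=E\cap\tau^{-1}P_B\tau\in\mathcal B .$$

*Then $E\in\mathcal B$ and $P_E=C$.*

*Proof.* Iterating $B\mapsto B^*$ from the least member gives an ascending chain. Since $E$ is polycyclic, the chain stops at some $B=B^*$. Put $P=P_B$.

Regard $G$ as an HNN extension of $C$ with stable letter $\tau$ and associated subgroups $\tau E\tau^{-1}$ and $E$. We have

$$\tau^{-1}(P\cap\tau E\tau^{-1})\tau=P\cap E.$$

So Britton reduction of a word in $P$ and $\tau^{\pm1}$ yields another such word. Therefore $\langle P,\tau\rangle\cap C=P$. Since $\langle P,\tau\rangle=G$, we get $P=C$ and $B=E$. ∎

**Proposition 5.** *Let $G=\langle\alpha,\tau\rangle$ with $\alpha\approx a$ and $\tau^{-1}\alpha\tau\approx b$. Then $\alpha\in C$ and $\tau\in Ct$. Moreover:*

1. *if $|l|>m$, then $H=\langle\alpha,b\rangle$;*
2. *if $|l|=m$, then $\alpha^n=a^{\pm n}$ for some $n\ge1$.*

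*Proof.* Both $\alpha$ and $\tau t^{-1}$ commensurate $a$, so they lie in $C$.

(1) Let $\mathcal B$ consist of all subgroups of $\langle b\rangle$, and put $P_B=\langle\alpha,B\rangle$. Since $\sigma(\alpha)=0$, we have $P_B\cap\langle b\rangle=B$. Apply Lemma 4.

(2) For $j\ge0$, let $C_j=C/\langle\!\langle w^j\rangle\!\rangle$. This is the amalgam (3) with $\langle w\rangle$ replaced by $\mathbb Z/j$. In particular $H$ embeds in $C_j$, and $C_1=H$.

Let $\alpha_j$ be the image of $\alpha$ in $C_j$. Since $\alpha_j\approx a$, and $\langle x\rangle$ is the kernel of $\sigma$ on $E$,

$$\langle\alpha_j\rangle\cap E=\langle x^{f(j)}\rangle\quad\text{for some }f(j)\ge1 .$$

If $j\mid j'$, then $f(j)\mid f(j')$. In particular every $f(j)$ divides $f(0)$. So the chain $1\mid f(1)\mid f(f(1))\mid\cdots$ stops at some $i\ge1$ with $f(i)=i$. Put

$$\mathcal B=\{B\le E: B\cap\langle x\rangle=\langle x^i\rangle\},\qquad Q_B=\langle\alpha_i,B\rangle\le C_i .$$

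*Claim: for $B\in\mathcal B$, the group $Q_B$ is torsion-free and $Q_B\cap E=B$.*

If $\alpha_i\in E$, then $Q_B=B$. Otherwise consider the Bass–Serre tree of the splitting of $C_i$ over $\langle x\rangle$ in (3). Let $y_0$ be the vertex with stabiliser $E$. Every edge at $y_0$ has stabiliser $\langle x\rangle$, since this subgroup is normal in $E$. The element $\alpha_i$ is elliptic, so it fixes a vertex $y_1\neq y_0$.

Let $Y_0$ be the set of vertices $y$ with $y_0\in[y_1,y]$, and let $Y_1$ be its complement.

- An element of $\langle\alpha_i\rangle\setminus\langle x^i\rangle$ fixes $y_1$ and moves $y_0$. So it maps $Y_0$ into $Y_1$.
- An element of $B\setminus\langle x^i\rangle$ fixes $y_0$ and moves every edge at $y_0$. So it maps $Y_1$ into $Y_0\setminus\{y_0\}$.

Consequently every element of $\langle\alpha_i\rangle*_{\langle x^i\rangle}B$ outside $B$ moves $y_0$. So $Q_B$ is this amalgam of torsion-free groups, and $Q_B\cap E=B$. The claim is proved.

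Let $P_B$ be the preimage of $Q_B$ in $C$. Then $\alpha\in P_B$ and $P_B\cap E=B$. The element $\tau x\tau^{-1}$ is conjugate in $C$ to $w$, so its image in $C_i$ has order $i$. As $Q_B$ is torsion-free, $\tau x^j\tau^{-1}\in P_B$ exactly when $i\mid j$. Hence $B^*\in\mathcal B$.

Lemma 4 now gives $i=1$ and $H=\langle\alpha_1,E\rangle$. Since $f(1)=1$, we have $x\in\langle\alpha_1\rangle$, so $H=\langle\alpha_1,b\rangle$. By Lemma 1(2) and 1(4), $\alpha_1$ is conjugate in $H$ to $a^{\pm1}$.

Choose a positive multiple $n$ of $m$ with $\alpha^n\in\langle a\rangle$. The map $C\to C_1$ is the identity on $H$, and $\langle a^n\rangle$ is normal in $H$. Therefore $\alpha^n=\alpha_1^n=a^{\pm n}$. ∎

## 4. Proof of Theorem A

### Necessity when $|l|>m$

Take a generating pair satisfying (4). By Lemma 3, Proposition 5 and Lemma 1(2), we may assume

$$\alpha=g^{-1}a^rg,\qquad \tau=ht,\qquad\beta=b^s,$$

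with $g,h\in H$, $rs\ne0$ and $H=\langle\alpha,b\rangle$. By Lemma 1(4), each prime factor of $r$ divides exactly one of $l,m$. In particular $\gcd(r,d)=1$.

Relation (4) says that $gb^sg^{-1}$ conjugates $a^{rl'}$ to $a^{rm'}$. By Lemma 1(1), $q'=q^s$ and $d\mid d'$. Since $|q|>1$ and $|q'|\ge1$, we have $s\ge1$.

The definition of $\beta$ gives $(gh)^{-1}a^{rk'}(gh)=a^{ks}$. Put $e=\sigma(gh)$. Then $rk'=q^eks$, and if $e\neq0$ then $d$ divides $k'$ and $ks$.

It remains to prove $d\mid ke$. We work in

$$G/\langle\!\langle a^d\rangle\!\rangle=A*\langle t\rangle,\qquad A=\langle a\mid a^d\rangle .$$

This group is generated by $A$ and $z=ghtg^{-1}$.

We first show that $z\in AtA$. Choose $z_0\in AzA$ whose normal form begins and ends with a power of $t$. It has $t$-exponent sum $1$, and hence infinite order. So the normal form of each nonzero power of $z_0$ also begins and ends with a power of $t$. There is therefore no cancellation in an alternating product of nontrivial elements of $A$ and $\langle z_0\rangle$. As $t$ is such a product, it is a power of $z_0$, and so $z_0=t$.

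Put $a_n=t^{-n}at^n$. We have shown that

$$gh\cdot tg^{-1}t^{-1}=a_0^ia_{-1}^j$$

for some $i,j$. The normal closure of $A$ is the free product of the groups $\langle a_n\rangle$. Map it to $\mathbb Z/d$ by sending $a_1$ to $1$ and every other $a_n$ to $0$. Since $b=a_1^k$, the element $gh$ maps to $ke$. The element $tg^{-1}t^{-1}\in\langle a_{-1},a_0\rangle$ maps to $0$, as does the right-hand side. Thus $d\mid ke$, and (A1) holds.

### Necessity when $|l|=m$

The group $C$ normalises $\langle a^{2mk}\rangle$. So by Lemma 2, if $a^i$ and $a^j$ are conjugate in $G$, then $|i|=|j|$. We may therefore define $\|g\|=|i/j|$ whenever $g^j$ is conjugate to $a^i$ with $ij\neq0$. This quantity is conjugacy invariant, and $\|g^n\|=|n|\,\|g\|$ for $n\ne0$.

Normalise $(\alpha,\tau)$ as in Lemma 3. Apply Proposition 5 to $(\alpha,\tau)$ in case (I), and to $(\tau^{-1}\alpha\tau,\tau^{-1})$ in case (II). In both cases $\|\alpha\|=1$. Hence $\|\beta\|=k'$, and (4) gives $|l'|=m'$.

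Put $\gamma=\alpha^{m'}$. Then $\|\gamma\|=m'$ and $\beta^{-1}\gamma\beta=\gamma^{q'}$. So $\gamma$ commutes with both $\alpha$ and $\beta^2$, and Lemma 2 gives $\gamma\in E$.

An element of $E$ that is $\approx a$ equals some $x^i$, and $\|x^i\|=|i|m$. If $z\in E$, $z\approx b$ and $\sigma(z)=j$, then $z^n=b^{jn}$ for some $n\geq 1$. Hence $\|z\|=|j|k$. Also $z^{-1}xz=x^{q^j}$.

In case (I), $\gamma=x^i$. With $j=\sigma(\beta)$, we get $m'=|i|m$, $k'=|j|k$ and $q'=q^j$. This is (2), so (A1) holds.

In case (II), $\beta=x^i$. With $j=\sigma(\gamma)\ne0$, we get $k'=|i|m$ and $m'=|j|k$. Applying $\sigma$ to $\beta^{-1}\gamma\beta=\gamma^{q'}$ gives $q'=1$. So $\beta$ and $\gamma$ commute, whence $q^j=1$. This is (A2).

### Sufficiency

If (A2) holds, then $G'\cong G(k',k';m')$ by (1), and this new triple satisfies (A1) with $r=1$, $e=0$ and $s=m'/k$. So we may assume (A1).

Put $\alpha=a^r$ and $\tau=b^et$. By Lemma 1(1), $\tau^{-1}\alpha^{k'}\tau=b^s$ and (4) holds. We must show that $W=\langle\alpha,\tau\rangle$ equals $G$.

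Write $W\cap\langle a\rangle=\langle a^n\rangle$ with $n\geq 1$, so that $n\mid r$. Suppose a prime $p$ divides $n$. Then $p$ divides exactly one of $d\lambda^s$ and $d\mu^s$. So exactly one of $a^{(n/p)d\lambda^s}$ and $a^{(n/p)d\mu^s}$ lies in $W$. But these elements are conjugate by $b^s\in W$. Hence $n=1$ and $a\in W$. If $e=0$, we are done.

Otherwise choose $j\equiv e\pmod s$ with $0\le j<s$, and put $z=b^ja^db^{-j}$. Both

$$z^{\mu^j}=a^{d\lambda^j}\qquad\text{and}\qquad z^{\lambda^{s-j}}=b^sa^{d\mu^{s-j}}b^{-s}$$

lie in $W$. Since $\lambda$ and $\mu$ are coprime, $z\in W$, and hence $b^ea^db^{-e}\in W$. As $d\mid ke$, the group $W$ contains

$$\tau^{-1}(b^ea^{ke}b^{-e})\tau=b^e .$$

So $t\in W$ and $W=G$. ∎

## 5. Virtually free quotients

We use three standard facts about profinite completions.

- **(P1)** Finitely generated groups have the same finite quotients if and only if their profinite completions are isomorphic [DFPR].
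- **(P2)** If $\Gamma$ is the fundamental group of a finite graph of finite groups, then every finite subgroup of $\widehat\Gamma$ is conjugate into a vertex group [ZM].
- **(P3)** In a nonabelian free profinite group of finite rank, closed pro-$p$ subgroups are free pro-$p$, and closed procyclic normal subgroups are trivial [RZ, Chapters 7 and 8].

Suppose $a$ has finite order $n$ in a quotient of $G$. There $x=a^d$ has order $u_n$, and $b$ has order $v_n$. Since $x^\lambda$ and $x^\mu$ are conjugate, $\gcd(u_n,\lambda)=\gcd(u_n,\mu)$, so both equal $1$. Hence

$$b^{-1}xb=x^\theta,\qquad \theta\equiv\mu\lambda^{-1}\pmod{u_n}.\tag{5}$$

It follows that $n\in\mathcal A$.

Conversely, let $n\in\mathcal A$. Then $u_n$ is coprime to $\lambda\mu$, and (5) defines a group

$$M_n=\langle x\rangle\rtimes\langle b\rangle=\mathbb Z/u_n\rtimes\mathbb Z/v_n.$$

Comparing presentations shows that $G_n=G/\langle\!\langle a^n\rangle\!\rangle$ is the fundamental group of a graph of finite groups. The vertex groups are $\langle a\mid a^n\rangle$ and $M_n$. There are two edges, imposing $a^d=x$ and $t^{-1}a^kt=b$. So $G_n$ is virtually free, hence residually finite, and $a$ has order $n$ in it.

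Thus $\mathcal A$ is the set of orders of $a$ in the finite quotients of $G$. It is closed under least common multiples, and it contains $d$. Every finite quotient of $G$ factors through some $G_n$ with $n\in\mathcal A$.

The Euler characteristic of $G_n$ is

$$\chi(G_n)=\delta_n-\Big(1-\frac1n\Big),\qquad\text{where }\ \delta_n=\Big(1-\frac1{u_n}\Big)\Big(1-\frac1{v_n}\Big).\tag{6}$$

This is negative for $n>1$. So in that case $G_n$ has a nonabelian free subgroup of finite index.

**Lemma 6.** *For $n\in\mathcal A$, the order of every torsion element of $\widehat{G_n}$ divides $n$.*

*Proof.* By (P2), it suffices to treat a Sylow $p$-subgroup of $M_n$. We may take this to be the product of the Sylow $p$-subgroups of $\langle x\rangle$ and $\langle b\rangle$. Write an element as $yz$ accordingly. Then $zyz^{-1}=y^\omega$ with $\omega\equiv1\pmod p$. If $p^i$ is the $p$-part of $n$, then $p^i$ divides $1+\omega+\dots+\omega^{p^i-1}$. So $(yz)^{p^i}=1$. ∎

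**Lemma 7.** *Let $\Gamma$ be a profinite group with an open normal subgroup $\Phi$ that is nonabelian free profinite of finite rank. Under any homomorphism $G\to\Gamma$ with dense image, $a$ maps to an element of finite order.*

*Proof.* We use the same letters for the images. Suppose $a$ has infinite order. Since $\Phi$ is open and torsion-free, some Sylow subgroup $A_p$ of $\overline{\langle a\rangle}$ is isomorphic to $\mathbb Z_p$.

The Sylow $p$-subgroups of $\overline{\langle x\rangle}$ and $\overline{\langle b\rangle}$ are $X=A_p^d$ and $Y=t^{-1}A_p^kt$. By (5), applied in every finite quotient, $Y$ normalises $X$. So $XY\cap\Phi$ is a soluble free pro-$p$ group, and is therefore isomorphic to $\mathbb Z_p$. It contains the nontrivial closed subgroups $X\cap\Phi$ and $Y\cap\Phi$. Hence $X\cap Y\ne1$.

It follows that $Z=A_p\cap t^{-1}A_pt$ is open in both $A_p$ and $t^{-1}A_pt$. Both indices can be computed in any finite quotient of $\Gamma$ in which $Z$ has nontrivial image. In that quotient the two conjugate groups have the same order, so the indices are equal.

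A procyclic group has at most one open subgroup of each index, so $t^{-1}Zt=Z$. Since $a$ centralises $Z$, the subgroup $Z$ is normal in $\Gamma$. Now $Z\cap\Phi$ contradicts (P3). ∎

**Proposition 8.** *Suppose $G$ and $G'$ have the same finite quotients. Then $|l-m|=|l'-m'|$ and $\mathcal A=\mathcal A'$. For each $n\in\mathcal A$ we have $\delta_n=\delta'_n$, and $M_n\cong M'_n$ if $M_n$ is not cyclic.*

*Proof.* The first assertion holds because $G^{\rm ab}=\mathbb Z\oplus\mathbb Z/(l-m)$.

Let $\phi:\widehat G\to\widehat{G'}$ be an isomorphism, and let $1<n\in\mathcal A'$. By Lemmas 6 and 7, the image of $\phi(a)$ in $\widehat{G'_n}$ has some order $n_1\mid n$. We have $n_1\in\mathcal A$, and $n_1>1$ because $\widehat{G'_n}$ is not procyclic.

Repeat the argument with $\phi^{-1}$ and $n_1$. We obtain $n_2\mid n_1$ and epimorphisms

$$\widehat{G'_{n_2}}\to\widehat{G_{n_1}}\to\widehat{G'_n}$$

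whose composite sends $a'$ to $a'$ and $t'$ to $t'$. Hence $n_2=n_1=n$, and both maps are isomorphisms. By symmetry, $\mathcal A=\mathcal A'$.

A torsion-free open subgroup of index $j$ in $\widehat{G_n}$ is free profinite of rank $1-j\chi(G_n)$. So (6) gives $\delta_n=\delta'_n$.

If $M_n$ is not cyclic, it embeds in $M'_n$ by (P2). Then $M'_n$ is not cyclic, so it embeds in $M_n$. ∎

## 6. Proof of Theorem B and the corollaries

### Sufficiency

Condition (B3) gives $G\cong G'$ by (1).

Suppose $G$ is degenerate, and let $n$ be the largest member of $\mathcal A$. Then $G$ and $G_n$ have the same finite quotients. Since $v_n=1$, we have $G_n=\mathbb Z/n*\mathbb Z$. Abelianising gives $n=|l-m|$. So (B1) is sufficient.

Under (B2), we have $\mathcal A=\mathcal A'$. For $n\in\mathcal A$, choose $r$ coprime to $n$ with $rk'\equiv k\pmod n$. Then $a'\mapsto a^r$, $b'\mapsto b$, $t'\mapsto t$ defines a homomorphism $G'_n\to G_n$. Its inverse is defined in the same way using $r^{-1}$ modulo $n$. So $G$ and $G'$ have the same finite quotients.

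### Necessity

Assume the conclusions of Proposition 8. Since $\mathcal A$ is closed under least common multiples, we can choose $n_0\in\mathcal A$ that is divisible by $d$ and $d'$ and maximises both $\kappa=\gcd(n_0,k)$ and $\kappa'=\gcd(n_0,k')$.

For every $n\in\mathcal A$ we then have $\gcd(n,k)=\gcd(n,\kappa)$, and likewise for $k'$. So (B2) will follow from $(l,m,\kappa)=(l',m',\kappa')$.

For multiples $n\in\mathcal A$ of $n_0$, the equation $\delta_n=\delta'_n$ reads

$$(n-d)(n-\kappa)=(n-d')(n-\kappa').$$

Therefore

$$\{d,\kappa\}=\{d',\kappa'\}\ \text{ as multisets, if $\mathcal A$ is infinite.}\tag{7}$$

**Case 1: $|l|=m$ or $|l'|=m'$.** Say $|l|=m$. Then every multiple of $2k$ lies in $\mathcal A$. In particular $n=2kd'|\lambda'|$ lies in $\mathcal A'$. Since $u'_n$ is coprime to $\lambda'$, we get $|\lambda'|=1$, that is, $|l'|=m'$.

Also $\kappa=k$ and $\kappa'=k'$, so (7) gives $\{m,k\}=\{m',k'\}$. Now use $|l-m|=|l'-m'|$. If $l=m$, then $l'=m'$, and (B2) or (B3) holds. If $l=-m$, then $l'=-m'$ and $m=m'$, so $k=k'$ and (B2) holds.

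In the remaining cases $|l|>m$ and $|l'|>m'$, so $c_j,c'_j\ge2^j-1$. We will use the following observation:

$$\text{if } n\in\mathcal A \text{ and } d\mid n,\text{ then } n^+=d\,c_{v_n} \text{ is a multiple of } n \text{ lying in }\mathcal A.\tag{8}$$

Indeed $n=du_n$ divides $n^+$, so $v_n\mid v_{n^+}$. Hence $u_{n^+}=c_{v_n}$ divides $c_{v_{n^+}}$.

**Case 2: $\mathcal A$ is finite.** Let $n$ be its largest member, and drop the subscript $n$. By (8), $u=c_v$ and $u'=c'_{v'}$. So $\delta=0$ if and only if $v=1$, that is, if and only if $G$ is degenerate. The same holds for $G'$. Thus if $\delta=0$, we have (B1).

Otherwise $v,v'\ge2$. Since $u\ge2^v-1>(v-1)^2$,

$$\frac1v<1-\delta=\frac1v+\frac{v-1}{uv}<\frac1{v-1}.$$

So $\delta$ determines $v$, and then $u$. Hence $v=v'$ and $u=u'$. This gives $d=d'$, $\kappa=\kappa'$ and $c_v=c'_v$. Also $c_1=c'_1$, because $dc_1=|l-m|$.

The binomial theorem gives

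$$2^{v-1}c_v=\sum_{i\text{ odd}}\binom vi\,c_1^{\,i}\,|\lambda+\mu|^{v-i}.$$

The right-hand side is strictly increasing in $|\lambda+\mu|$. Hence $|\lambda\pm\mu|=|\lambda'\pm\mu'|$ for both signs. Since $|\lambda|>\mu>0$ and $|\lambda'|>\mu'>0$, it follows that $(\lambda,\mu)=(\lambda',\mu')$. So (B2) holds.

**Case 3: $\mathcal A$ is infinite.** The number $dc_1=d'c'_1$ lies in $\mathcal A$. So we may assume that $n_0$ is a proper multiple of it.

Let $n\in\mathcal A$ be a multiple of $n_0$. The commutator subgroup of $M_n$ is $\langle x^{c_1}\rangle$, which is cyclic of order $N=n/(dc_1)>1$. So $M_n\cong M'_n$.

The automorphism group of a cyclic group of order $N$ is canonically $(\mathbb Z/N)^\times$. By (5), the conjugation action of $M_n$ on its commutator subgroup has image $\langle q\rangle$. So $q$ and $q'$ generate the same subgroup of $(\mathbb Z/N)^\times$. Hence, for every $j$,

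$$\text{a divisor of } N \text{ divides } c_j \text{ if and only if it divides } c'_j.\tag{9}$$

Let $J$ be the set of odd $j$ that divide both $v_n$ and $v'_n$ for some $n\in\mathcal A$. We claim that $J$ is infinite. If not, the odd parts of the members of $\mathcal A$ are bounded, so the $2$-parts of the numbers $v_n$ are unbounded. By (8), for every $i\ge1$ the divisor $\lambda^{2^i}+\mu^{2^i}$ of $c_{2^{i+1}}$ then divides a member of $\mathcal A$. These divisors are unbounded and are not divisible by $4$, a contradiction.

Let $j\in J$. By (8), some multiple $n\in\mathcal A$ of $n_0$ is divisible by both $dc_j$ and $d'c'_j$. Then $c_j/c_1$ and $c'_j/c'_1$ divide $N$. So (9) gives

$$c_j\mid c_1c'_j\qquad\text{and}\qquad c'_j\mid c'_1c_j .$$

Therefore $c_j/c'_j$ takes only finitely many values on $J$.

For odd $j$ we have $c_j=|\lambda|^j-\operatorname{sgn}(\lambda)\mu^j$. Letting $j\to\infty$ in $J$ gives $|\lambda|=|\lambda'|$. Then $c_j/c'_j\to1$, so $c_j=c'_j$ for all large $j\in J$. This forces $(\lambda,\mu)=(\lambda',\mu')$.

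Now $dc_1=d'c'_1$ gives $d=d'$, and (7) gives $\kappa=\kappa'$. So (B2) holds. ∎

### Proof of Corollary C

The implications $4\Rightarrow1\Rightarrow2\Rightarrow3$ are clear, using (1). Case 1 above proves $3\Rightarrow4$. ∎

### Proof of Corollary D

Choose a prime $p\mid\lambda$. By Zsigmondy's theorem, for every large $i$ there is a prime modulo which $|q|$ has order $p^i$. So there is a prime $\pi\nmid lm$ such that the order of $q$ modulo $\pi$ has $p$-part greater than $d$.

Let $n$ belong to the set $\mathcal A$ of a group with parameters $l,m$ and any third parameter. Since $p\nmid u_n$, the $p$-part of $n$ divides $d$. If $\pi\mid n$, then $\pi\mid u_n\mid c_{v_n}$, so the order of $q$ modulo $\pi$ divides $n$. This is impossible.

By (B2), the groups $G(l,m;k\pi^i)$ for $i\ge0$ all have the same finite quotients. For two of them, (A1) forces $s=1$. Comparing $\pi$-adic valuations in (A1) then shows that the two exponents $i$ are equal. ∎

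## 7. The criteria are decidable

If $|l|=m$, this is immediate from (2), (A2) and Corollary C. The case $|l|>m$, $|l'|=m'$ is also immediate, since none of the conditions can hold. So assume $|l|>m$ and $|l'|>m'$.

In (A1), the equation $q'=q^s$ determines $s$. Taking valuations turns the remaining conditions into a finite Boolean combination of linear equations, inequalities and congruences in $e$.

For Theorem B, put $P=\max(k,k',|l|+m,|l'|+m')$. For $n\in\mathcal A$, let $\bar n$ be the largest divisor of $n$ whose prime factors are all at most $P$. The order of $q$ modulo $u_{\bar n}$ divides both $v_n$ and Euler's function $\varphi(u_{\bar n})$. So it divides $v_{\bar n}$, and $\bar n\in\mathcal A$. The same holds for $\mathcal A'$. Thus (B2) need only be tested on integers with all prime factors at most $P$.

This is also true of degeneracy. Suppose $\bar n\mid k$ but $n\ne\bar n$, and let $p$ be the least prime factor of $n/\bar n$. The order of $q$ modulo $p$ divides both $v_n=n/\bar n$ and $p-1$, so it equals $1$. Then $p\le c_1\le P$, a contradiction.

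Finally, let $\nu_p$ denote the $p$-adic valuation. If $p\mid\lambda\mu$, then $\nu_p(c_j)=0$. Otherwise let $o_p$ be the order of $q$ modulo $p$ for odd $p$, and put $o_2=2$. By the lifting-the-exponent lemma, $\nu_p(c_j)$ is a computable constant when $o_p\nmid j$, and is $\nu_p(j)$ plus a computable constant when $o_p\mid j$.

So the condition $\prod_{p\le P}p^{e_p}\in\mathcal A$ is an explicit formula of Presburger arithmetic in the exponents $e_p$. Conditions (B1) and (B2) are therefore sentences of that decidable theory. ∎

## References

- **[Ba]** G. Baumslag, *A non-cyclic one-relator group all of whose finite quotients are cyclic*, J. Austral. Math. Soc. 10 (1969), 497–498.
- **[BM]** A. V. Borschev and D. I. Moldavanskii, *On the isomorphism of some one-relator groups*, arXiv:math/0502153; journal version in Math. Notes 79 (2006), 31–40.
- **[BP]** M. R. Bridson and P. Piwek, *Profinite rigidity for free-by-cyclic groups with centre*, arXiv:2409.20513.
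- **[Br]** A. M. Brunner, *On a class of one-relator groups*, Canad. J. Math. 32 (1980), 414–420.
- **[DFPR]** J. D. Dixon, E. W. Formanek, J. C. Poland and L. Ribes, *Profinite completions and isomorphic finite quotients*, J. Pure Appl. Algebra 23 (1982), 227–231.
- **[GL]** V. Guirardel and G. Levitt, *Trees of cylinders and canonical splittings*, Geom. Topol. 15 (2011), 977–1012.
- **[KaM]** M. A. Kavutskii and D. I. Moldavanskii, *On a certain class of one-relator groups*, in Algebraic and Discrete Systems, Ivanovo, 1988, 35–48 (Russian).
- **[KhM]** O. Kharlampovich and A. Miasnikov, *Model theory and algorithms for one-relator groups*, arXiv:2610.25305.
- **[Le]** G. Levitt, *Quotients and subgroups of Baumslag–Solitar groups*, arXiv:1308.5122.
- **[LS]** R. C. Lyndon and P. E. Schupp, *Combinatorial Group Theory*, Springer, 1977.
- **[MS]** D. Moldavanskii and N. Sibiryakova, *On the finite images of some one-relator groups*, Proc. Amer. Math. Soc. 123 (1995), 2017–2020.
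- **[RZ]** L. Ribes and P. Zalesskii, *Profinite Groups*, 2nd ed., Springer, 2010.
- **[Se]** J.-P. Serre, *Trees*, Springer, 1980.
- **[ZM]** P. A. Zalesskii and O. V. Mel'nikov, *Subgroups of profinite groups acting on trees*, Math. USSR-Sb. 63 (1989), 405–424.
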